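# THE JACOBSON RADICAL OF THE CONVOLUTION ALGEBRA OF A 0-CANCELLATIVE SEMIGROUP

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 43A20, 20M25, 46H10, 47L75.

> We prove that the Banach algebra $\ell^1(S)$ is semisimple for every cancellative semigroup $S$, answering a question which had remained open even for subsemigroups of groups. More generally, if $S$ is $0$-cancellative, the Jacobson radical of its contracted $\ell^1$-algebra consists of the functions supported on the prime radical of $S$. When the prime radical vanishes, the norm closed and weakly closed algebras generated by the regular representation are semisimple as well. Our main tool is the action of a semigroup on its *strings*, introduced by Exel and Steinberg. The groups of germs of this action take the place of an ambient group, which a cancellative semigroup need not have.

**Contents.** 1. Introduction. *Part One, Semigroups:* 2. Semiprime semigroups; 3. Strings and germs; 4. Parallel elements; 5. Clusters. *Part Two, Algebras:* 6. A recurrence lemma for groups; 7. The cluster norm; 8. The radical; 9. Examples; 10. Separative semigroups.

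## 1. Introduction

The convolution algebra $\ell^1(G)$ of a group is semisimple, because it has a faithful $*$-representation on Hilbert space. For semigroups, the study of semisimplicity goes back to Hewitt and Zuckerman [13], who settled the commutative case. Barnes and Duncan [3] took up non-commutative semigroups, and inverse semigroups were treated by Barnes [2] and Wordingham [18].

The answer is thus known for groups and for commutative cancellative semigroups, and one is led to ask whether $\ell^1(S)$ is semisimple for *every* cancellative semigroup $S$. Dales, Strauss, Zelenyuk and Zelenyuk [7] record this as unknown, even when $S$ is contained in a group. See [6] for background. In general $\ell^1(S)$ has no involution, too few characters, and no ordering of its basis from which to extract leading terms.

We answer the question affirmatively in Corollary (8.4). In fact we allow $S$ to have a zero, and only require cancellation for nonzero products. This brings in cancellative categories, languages, and all of their Rees quotients. The radical may then be nonzero, and Theorem (8.3) determines it.

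The proof rests on an inequality of the form
$$
\sup_{x\in S}N(f\delta_xf)\ \ge\ N(f)^2,
$$
for a suitable continuous norm $N$. Such an inequality forces the quasi-inverses of a nonzero element of the radical to blow up, as we show in (8.1). In a group one may obtain it by averaging over conjugations. However, Malcev [16] showed that a cancellative semigroup need not embed in a group, so in general there is nothing to conjugate by.

This is where the work of Exel and Steinberg [12] enters. They regard left multiplications as partial order isomorphisms, and let the inverse semigroup generated by these act on *strings*, which are abstract versions of infinite paths. The germs fixing a given string form a group. We prove in Theorem (5.3) that such groups record exactly the coincidences $uxv=u'xv'$ relevant to our inequality, for a sufficiently rich supply of elements $x$. Neither least common multiples nor finite alignment are needed. As the group changes with the length of the words considered, the averaging has to be uniform over all groups, and this is the purpose of Lemma (6.1).

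The same inequality applies to the operator algebras generated by the regular representation, see (8.5). Their semisimplicity was known in particular cases, such as free semigroups [8], the discrete Heisenberg semigroup [1], and graphs and higher rank graphs in which every edge lies on a cycle [14], [15].

The closest earlier result known to us is the theorem of Okniński [17] that $K[S]$ is semiprime when $S$ is cancellative and $K$ has characteristic zero. Our *parallelism* is a version, for semigroups with zero, of the reversive congruence used there. Lemma (8.1) is related to the arguments of Dixon [9] and of Donsig, Katavolos and Manoussos [10], where an element of positive spectral radius is built from infinitely many small terms following a recurrence. The additional difficulty in our setting is that different products may coincide and their coefficients may cancel.

# PART ONE. Semigroups

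## 2. Semiprime semigroups

Let $S$ be a semigroup with zero. We write $S'=S\setminus\{0\}$, and we let $\tilde S=S\cup\{1\}$ be the result of adjoining a new unit.

**2.1. Definition.** $S$ is *$0$-cancellative* if, for $u,v\in S$ and $l,r\in\tilde S$,
$$
lur=lvr\ne0\ \Rightarrow\ u=v.
$$

Note that $u$ and $v$ are taken in $S$. We never assume that $\tilde S$ is $0$-cancellative. The property passes to the Rees quotient $S/I$, obtained by collapsing an ideal $I$ to zero.

**2.2. Definition.** An ideal $I$ is *semiprime* if $sSs\subseteq I$ implies $s\in I$. The *prime radical* $P(S)$ is the intersection of all semiprime ideals, $S$ itself included. We call $S$ *semiprime* when $P(S)=\{0\}$.

An intersection of semiprime ideals is semiprime. Hence $S/P(S)$ is always semiprime, and $S$ is semiprime precisely when $sSs\ne\{0\}$ for every $s\in S'$. In particular, a cancellative semigroup with a zero adjoined is semiprime and $0$-cancellative.

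**2.3. Lemma.** *If $S$ is semiprime, $s\in S'$ and $n\ge2$, there are $x_1,\dots,x_{n-1}\in S$ such that $sx_{n-1}s\cdots sx_1s\neq0$.*

*Proof.* Starting from $w=s$, repeatedly replace $w$ by a nonzero element $wxw$. Each step doubles the number of occurrences of $s$. Once there are at least $n$ of them, take a factor. ∎

## 3. Strings and germs

▶ For the rest of Part One, $S$ is a fixed semiprime, $0$-cancellative semigroup.

We write $s\mid t$, and call $t$ a *multiple* of $s$, when $t\in s\tilde S$.

**3.1. Definition.** ([12]) A *string* is a nonempty set $\sigma\subseteq S'$ which contains all divisors in $S$ of its members, and in which any two members have a common multiple.

If $r\in S$ and $0\notin r\sigma$, put
$$
r*\sigma=\{t\in S:\ t\mid ry\text{ for some }y\in\sigma\}.
$$
If $0\in r\sigma$, we leave $r*\sigma$ undefined. We also put $1*\sigma=\sigma$. The following is proved in [12, Section 10].

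**3.2. Proposition.** *For each $r$, the correspondence $\sigma\mapsto r*\sigma$ is an injective partial map from strings to strings. Moreover $(rr')*\sigma=r*(r'*\sigma)$, each side being defined if and only if the other is.*

Different elements may well move a string in the same way. To tell them apart we pass to germs, in the spirit of [11].

A *tail* of $\sigma$ is a nonempty subset $A\subseteq\sigma$ containing every member of $\sigma$ which is a multiple of a member of $A$. The intersection of two tails is a tail. Given strings $\sigma$ and $\rho$, consider the bijections $\varphi$ from a tail of $\sigma$ onto a tail of $\rho$ such that
$$
y\mid y'\iff\varphi(y)\mid\varphi(y').
$$
Identify two of them if they agree on some tail, and call the resulting classes *germs from $\sigma$ to $\rho$*.

Both $\varphi$ and $\varphi^{-1}$ carry the tails contained in their domains to tails. Germs may therefore be composed and inverted, and they form a groupoid whose objects are the strings. The group of germs from $\sigma$ to itself will be denoted by $\Gamma_\sigma$.

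**3.3. Proposition.** *If $0\notin r\sigma$, the map $y\in\sigma\mapsto ry$ defines a germ $[r,\sigma]$ from $\sigma$ to $r*\sigma$. For $r,r'\in S$, whenever the terms are defined,*

(i) $[rr',\sigma]=[r,r'*\sigma]\,[r',\sigma]$,

(ii) $[r,\sigma]=[r',\sigma]$ *if and only if* $r=r'$.

*Proof.* By cancellation, the map is injective and $ry\mid ry'$ is equivalent to $y\mid y'$. To see that $r\sigma$ is a tail, suppose that $ryz\in r*\sigma$, where $y\in\sigma$ and $z\in\tilde S$. Then $ryz\mid ry'$ for some $y'\in\sigma$, so $yz\mid y'$, and hence $yz\in\sigma$.

Point (i) is associativity. If the germs in (ii) agree, then $ry=r'y\ne0$ for some $y\in\sigma$, so $r=r'$. ∎

## 4. Parallel elements

We now look for elements which act alike on some string. Let us say that $s,t\in S$ *meet* if they have a nonzero common multiple. By cancellation, for $l,y,y'\in\tilde S$,
$$
lsy\text{ meets }lty'\ \Rightarrow\ s\text{ meets }t.\tag{4.1}
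$$

**4.2. Definition.** For $s,u\in S$, write $s\preceq u$ if $lsy$ meets $luy$ for all $l,y\in\tilde S$ such that $lsy\ne0$. We call $s$ and $u$ *parallel*, in symbols $s\parallel u$, if $s\preceq u$ and $u\preceq s$.

For example, with a zero adjoined, all elements of a group are parallel, whereas distinct elements of a free semigroup on two letters never are.

**4.3. Proposition.**

(i) *The relation $\preceq$ is reflexive, transitive and compatible with multiplication. Hence parallelism is a congruence.*

(ii) *If $s\neq0$, $s\preceq u$ and $s\preceq u'$, then $u$ meets $u'$. In particular $u\ne0$.*

*Proof.* (i) Reflexivity is clear, as is the fact that $s\preceq u$ implies $lsr\preceq lur$. Suppose that $s\preceq u\preceq w$ and $lsy\ne0$. Choose $z,z'\in\tilde S$ with $lsyz=luyz'\ne0$. Since $u\preceq w$, this element meets $lwyz'$. Therefore $lsy$ meets $lwy$.

(ii) Write $sz=uz'\ne0$. Since $s\preceq u'$, this element meets $u'z$, and so $u$ meets $u'$. ∎

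Consequently, if $s\parallel u$, then $lsr$ and $lur$ are either both zero or both nonzero.

**4.4. Proposition.** *Let $M\subseteq S'$ be a nonempty finite set of pairwise parallel elements. There is a string $\sigma$ such that the strings $a*\sigma$, for $a\in M$, are all defined and equal.*

*Proof.* Let $(a_k,a_k')_{k\ge0}$ be a sequence in which each member of $M\times M$ occurs infinitely often. By semiprimeness there is $y_0\in S$ such that $ay_0\ne0$ for one, and hence for all, $a\in M$.

Given $y_k$ with $0\notin My_k$, choose $z,z'\in\tilde S$ such that
$$
a_ky_kz=a_k'y_kz'\ne0,
$$
and put $y_{k+1}=y_kz'$. Then $0\notin My_{k+1}$, and $a_ky_k\mid a'_ky_{k+1}$.

The set $\sigma$ of all divisors of the $y_k$ is a string with $0\notin M\sigma$. For $a,a'\in M$, we have $ay_k\in a'*\sigma$ for infinitely many $k$, whence $a*\sigma\subseteq a'*\sigma$. Equality follows by symmetry. ∎

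## 5. Clusters

**5.1. Definition.** A nonempty finite set $C\subseteq S'$ is a *cluster* if there are $l,r\in\tilde S$ such that the elements $lur$, for $u\in C$, are nonzero and pairwise parallel. The pair $(l,r)$ is then called a *context* for $C$.

Every singleton in $S'$ is a cluster. Our next result enlarges a cluster so that a given finite set no longer interferes with its products.

**5.2. Lemma.** *Let $F\subseteq S'$ be finite and let $C\subseteq F$ be a cluster. There is a cluster $D$, with $C\subseteq D\subseteq F$, and a context $(l,r)$ for $D$, such that, writing $\bar u=lur$,*
$$
\bar u\,y\,\bar v=\bar u'y\,\bar v'\ne0\ \Rightarrow\ u',v'\in D,
$$
*for all $u,v\in D$, $u',v'\in F$ and $y\in S$.*

*Proof.* Fix $s\in C$. For each context $(l,r)$ for $C$, put
$$
D(l,r)=\{u\in F: lur\parallel lsr\},\qquad Z(l,r)=\{u\in F: lur\text{ does not meet }lsr\}.
$$
Call $(l_1l,rr_1)$ an *extension* of $(l,r)$ if $l_1,r_1\in\tilde S$ and $l_1lsrr_1\ne0$. An extension is again a context for $C$, and by (4.3.i) and (4.1) it can only enlarge these two sets.

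Choose $(l,r)$ so as to maximize $|D(l,r)|+|Z(l,r)|$. Then $D=D(l,r)$ and $Z=Z(l,r)$ are unchanged by extensions. For $Z$, this says that
$$
u\in F\text{ and }\bar u\text{ meets }\bar s\ \Rightarrow\ \bar s\preceq\bar u.\tag{5.2.1}
$$

Now assume the equation in the statement, and let $t=\bar sy\bar s$. Then $t$ is parallel to $\bar uy\bar v=\bar u'y\bar v'$, so $t$ is nonzero and meets $\bar u'y\bar v'$. Thus $\bar s$ meets $\bar u'$, and (5.2.1) gives $\bar s\preceq\bar u'$.

It follows that $t\preceq\bar u'y\bar s$. Since also $t\preceq\bar u'y\bar v'$, the elements $\bar u'y\bar s$ and $\bar u'y\bar v'$ meet, by (4.3.ii). From (4.1) and (5.2.1) we get $\bar s\preceq\bar v'$. Therefore
$$
t\preceq\bar u'y\bar s\preceq\bar u'y\bar v'\preceq t,
\qquad
t\preceq\bar sy\bar v'\preceq\bar u'y\bar v'\preceq t.
$$
The first chain shows that $u'\in D(l,ry\bar s)$, and the second that $v'\in D(\bar syl,r)$. As $t\ne0$, both pairs are extensions of $(l,r)$, so $u',v'\in D$. ∎

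Given a group $\Gamma$, maps $\gamma_1,\dots,\gamma_n:D\to\Gamma$, and indices $i>j$, an *$(i,j)$-bridge* will mean an element of the form
$$
b=\gamma_{i-1}(u_{i-1})\cdots\gamma_{j+1}(u_{j+1}),\qquad u_{j+1},\dots,u_{i-1}\in D.
$$
When $i=j+1$, the only bridge is $1$. We can now state the main result of this part.

**5.3. Theorem.** *Let $C\subseteq D\subseteq F$ be as in (5.2). For every $n\ge2$ there are a group $\Gamma$ and injective maps $\gamma_1,\dots,\gamma_n:D\to\Gamma$ with the following property. For each $i>j$ and each $(i,j)$-bridge $b$, there is $x\in S$ such that*

(i) *$DxD$ is a cluster,*

(ii) *for $u,v\in D$ and $u',v'\in F$, one has $uxv=u'xv'$ if and only if $u',v'\in D$ and*
$$
\gamma_i(u)\,b\,\gamma_j(v)=\gamma_i(u')\,b\,\gamma_j(v').
$$

*Proof.* Keep the notation of (5.2) and fix $s\in D$. By (2.3), choose $x_1,\dots,x_{n-1}$ with $t=\bar sx_{n-1}\bar s\cdots x_1\bar s\ne0$. The elements
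$$
\bar u_nx_{n-1}\bar u_{n-1}\cdots x_1\bar u_1,\qquad u_1,\dots,u_n\in D,
$$
are all parallel to $t$. By (4.4) there is a string $\sigma$ which they all send to $t*\sigma$. Define strings
$$
\sigma_1=\sigma,\qquad\rho_i=\bar s*\sigma_i,\qquad\sigma_{i+1}=x_i*\rho_i.
$$

We claim that $\bar u*\sigma_i=\rho_i$ for every $u\in D$. Write $t=L\bar sR$, singling out the $i$-th occurrence of $\bar s$ from the right, so that $R*\sigma=\sigma_i$. Since $(L\bar uR)*\sigma=t*\sigma$, Proposition (3.2) shows that $\bar u*\sigma_i$ is defined and that $L*(\bar u*\sigma_i)=L*\rho_i$. The claim follows by injectivity.

Define germs $\iota_i:\sigma\to\sigma_i$ and $\kappa_i:\sigma\to\rho_i$ by
$$
\iota_1=\mathrm{id},\qquad\kappa_i=[\bar s,\sigma_i]\,\iota_i,\qquad\iota_{i+1}=[x_i,\rho_i]\,\kappa_i.
$$
Let $\Gamma=\Gamma_\sigma$. By the claim,
$$
\gamma_i(u)=\kappa_i^{-1}[\bar u,\sigma_i]\,\iota_i
$$
belongs to $\Gamma$. The map $\gamma_i$ is injective by (3.3.ii) and (2.1).

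Given the bridge $b$ associated with $u_{j+1},\dots,u_{i-1}$, put
$$
y=x_{i-1}\bar u_{i-1}\cdots\bar u_{j+1}x_j,\qquad x=ryl,
$$
where $y=x_j$ if $i=j+1$. Since $\iota_{k+1}\kappa_k^{-1}=[x_k,\rho_k]$, we deduce from (3.3.i) that
$$
\gamma_i(u)\,b\,\gamma_j(v)=\kappa_i^{-1}\,[\bar uy\bar v,\sigma_j]\,\iota_j,\qquad u,v\in D.\tag{5.3.1}
$$
For $u,v\in D$, the elements $l(uxv)r=\bar uy\bar v$ are parallel to $\bar sy\bar s$. They are nonzero, being factors of elements parallel to $t$. This proves (i).

By (2.1), the equation $uxv=u'xv'$ in (ii) is equivalent to $\bar uy\bar v=\bar u'y\bar v'$. The latter forces $u',v'\in D$, by (5.2). Point (ii) now follows from (5.3.1) and (3.3.ii). ∎

# PART TWO. Algebras

All algebras in this part are complex. The Jacobson radical of $A$ is denoted by $\operatorname{rad}A$, and we refer to [5] for its standard properties.

## 6. A recurrence lemma for groups

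Theorem (5.3) tells us nothing about $\Gamma$, nor about how the $\gamma_i$ are related to each other. We therefore need an estimate which uses only their injectivity.

We view $\mathbb C[\Gamma]$ both inside $\ell^2(\Gamma)$ and inside the reduced C\*-algebra of $\Gamma$, and we write $\operatorname{tr}$ for the canonical trace.

**6.1. Lemma.** *Let $D$ be a nonempty finite set, let $\alpha,\beta\in\ell^2(D)$, and let $\varepsilon>0$. There is $n\geq 2$ such that the following holds. Given any group $\Gamma$ and injective maps $\gamma_1,\dots,\gamma_n:D\to\Gamma$, put*
$$
A_i=\sum_{u\in D}\alpha(u)\gamma_i(u),\qquad B_i=\sum_{u\in D}\beta(u)\gamma_i(u).
$$
*Then there are $i>j$ and an $(i,j)$-bridge $b$ such that*
$$
\|A_i\,b\,B_j\|_2^2\ \ge\ |\langle\alpha,\beta\rangle|^2-\varepsilon.
$$

*Proof.* Let $d=|D|$, and choose a positive integer $k$ with $4d^2\|\alpha\|^2\|\beta\|^2/\sqrt k\le\varepsilon$. Put $m=2^kkd$ and $n=2^km$.

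Given $u_1,\dots,u_n\in D$, let $w_0=1$ and $w_i=\gamma_i(u_i)\cdots\gamma_1(u_1)$. For $p,q\in D$, consider the group elements
$$
X_i^{pq}=w_{i-1}^{-1}\,\gamma_i(p)^{-1}\gamma_i(q)\,w_{i-1},
\qquad
Y_i^{pq}=w_i^{-1}\,\gamma_i(q)\gamma_i(p)^{-1}\,w_i.
$$
Then $X_i=(X_i^{pq})$ and $Y_i=(Y_i^{pq})$ are vectors of norm $d$ in the Hilbert space $\ell^2(\Gamma)^{D\times D}$. Their averages over a set $I$ of indices will be written $X_I$ and $Y_I$.

We first choose the $u_i$ so that these averages are close to each other. Let the $u_i$ be independent and uniformly distributed, fix $p$ and $q$, and put $c_i=1-d\,[u_i=q]$, where the bracket is $1$ if $u_i=q$ and $0$ otherwise. Then $c_i$ has mean zero and variance $d-1$. Since $X_i^{pq}=Y_i^{pq}$ when $u_i=q$, and $c_i=1$ otherwise, we have
$$
X_i^{pq}-Y_i^{pq}=c_iX_i^{pq}-c_iY_i^{pq}.
$$

Let $i>j$. The number $c_j\langle X_i^{pq},X_j^{pq}\rangle$ does not depend on $u_i$, so the random vectors $c_iX_i^{pq}$ are pairwise orthogonal in mean. Whether $Y_i^{pq}=Y_j^{pq}$ depends only on $w_iw_j^{-1}$, and hence only on $u_{j+1},\dots,u_i$. Thus $c_i\langle Y_i^{pq},Y_j^{pq}\rangle$ does not depend on $u_j$, and the $c_iY_i^{pq}$ are pairwise orthogonal in mean as well. For $|I|=m$, it follows that $\mathbb E\|X_I^{pq}-Y_I^{pq}\|^2\le4d/m$, whence
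$$
\mathbb E\|X_I-Y_I\|^2\le4d^3/m.
$$

Divide $\{1,\dots,n\}$ into $2^k$ consecutive blocks of length $m$. The sum of $\|X_I-Y_I\|^2$ over the blocks has mean at most $4d^2/k$. We may therefore fix $u_1,\dots,u_n$ such that
$$
\|X_I-Y_I\|\le2d/\sqrt k\tag{6.1.1}
$$
for every block $I$. By convexity the same holds for every nonempty union of blocks.

Next we use a standard energy increment argument. For $0\le h\le k$, divide $\{1,\dots,n\}$ into consecutive intervals of length $2^hm$, and let $e_h\in[0,d^2]$ be the average of $\|X_I\|^2$ over them. By the parallelogram law, $e_h-e_{h+1}$ is the average of $\frac14\|X_I-X_J\|^2$, where $J$ and $I$ are the lower and upper halves of an interval at level $h+1$. For some $h<k$ this difference is at most $d^2/k$, so some such pair has $\|X_I-X_J\|\le2d/\sqrt k$. By (6.1.1),
$$
\|X_I-Y_J\|\le4d/\sqrt k.\tag{6.1.2}
$$

For $Z=(Z^{pq})$ with entries in $\mathbb C[\Gamma]$, and $\xi,\eta\in\ell^2(D)$, let
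$$
Z(\xi,\eta)=\sum_{p,q}\overline{\xi(p)}\,\eta(q)\,Z^{pq},
$$
so that $\|Z(\xi,\eta)\|_2\le\|\xi\|\,\|\eta\|\,\|Z\|$. If $i\in I$ and $j\in J$, then $b_{ij}=w_{i-1}w_j^{-1}$ is an $(i,j)$-bridge, and
$$
\|A_ib_{ij}B_j\|_2^2
=\operatorname{tr}\big(w_{i-1}^{-1}A_i^*A_iw_{i-1}\cdot w_j^{-1}B_jB_j^*w_j\big)
=\operatorname{tr}\big(X_i(\alpha,\alpha)\,Y_j(\beta,\beta)\big).
$$
Put $U=X_I(\alpha,\alpha)$, $V=X_I(\beta,\beta)$ and $W=X_I(\alpha,\beta)$. Averaging over $I\times J$, and using (6.1.2) and the choice of $k$, we obtain
$$
\max_{i\in I,\,j\in J}\|A_ib_{ij}B_j\|_2^2\ \ge\ \operatorname{tr}\big(U\,Y_J(\beta,\beta)\big)\ \ge\ \operatorname{tr}(UV)-\varepsilon.\tag{6.1.3}
$$

Finally, the matrix $\begin{pmatrix}U&W\\W^*&V\end{pmatrix}$ is positive, being the average of the matrices $R_i^*R_i$, where $R_i$ is the row $(A_iw_{i-1},\,B_iw_{i-1})$. For $t>0$ we may thus write $W=(U+t)^{1/2}K(V+t)^{1/2}$ with $\|K\|\le1$. Then
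$$
|\operatorname{tr}W|^2\le\|(V+t)^{1/2}(U+t)^{1/2}\|_2^2=\operatorname{tr}\big((U+t)(V+t)\big).
$$
Letting $t\to0$ gives $|\operatorname{tr}W|^2\le\operatorname{tr}(UV)$. Since the $\gamma_i$ are injective, $\operatorname{tr}W=\sum_p\overline{\alpha(p)}\beta(p)$. The result now follows from (6.1.3). ∎

## 7. The cluster norm

For any semigroup $S$ with zero, the *contracted algebra* $\ell^1_0(S)$ is the space $\ell^1(S')$ with the product
$$
(fg)(w)=\sum_{uv=w}f(u)g(v),\qquad w\in S'.
$$
We write $\delta_s$ for the point mass at $s$, with $\delta_0=0$. If $S$ is obtained by adjoining a zero to a semigroup $S_1$, then $\ell^1_0(S)=\ell^1(S_1)$.

Suppose now that $S$ is $0$-cancellative and that $sS\ne\{0\}$ for every $s\in S'$. The formula $\lambda_s\delta_r=\delta_{sr}$ defines a partial isometry $\lambda_s$ on $\ell^2(S')$.

**7.1. Definition.** We denote by $\mathcal L(S)$ the set of bounded operators $T$ on $\ell^2(S')$ for which there is a function $\hat T:S'\to\mathbb C$ such that
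$$
T\delta_r=\sum_{u\in S'}\hat T(u)\,\delta_{ur},\qquad r\in S'.
$$

The nonzero products $ur$ in this sum are distinct. So $\hat T(u)=\langle T\delta_r,\delta_{ur}\rangle$ whenever $ur\ne0$, and $T$ and $\hat T$ determine each other. Membership in $\mathcal L(S)$ amounts to the vanishing of certain matrix entries and the equality of others, so $\mathcal L(S)$ is a weakly closed subspace.

For $T,R\in\mathcal L(S)$, matrix multiplication gives the absolutely convergent sum
$$
\langle TR\delta_r,\delta_z\rangle=\sum_{uvr=z}\hat T(u)\hat R(v).
$$
Cancelling $r$, we see that $TR\in\mathcal L(S)$, with $\widehat{TR}=\hat T\hat R$. If $\hat R\in\ell^2(S')$, this function is the image of the vector $\hat R$ under $T$. Note also that $f\mapsto\sum f(s)\lambda_s$ is an injective, contractive homomorphism from $\ell^1_0(S)$ to $\mathcal L(S)$.

▶ For the rest of this section, $S$ is semiprime and $0$-cancellative.

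**7.2. Definition.** The *cluster norm* of a function $f$ on $S'$ is
$$
N(f)=\sup_C\Big(\sum_{u\in C}|f(u)|^2\Big)^{1/2},
$$
where $C$ ranges over all clusters. For $T\in\mathcal L(S)$, put $N(T)=N(\hat T)$.

Clearly $N$ is homogeneous and subadditive, and $\|f\|_\infty\le N(f)\le\|f\|_2$. By semiprimeness, a context $(l,r)$ may always be extended so that $r\in S$.

**7.3. Proposition.** *For $T\in\mathcal L(S)$ and $r\in S$, one has $N(T\lambda_r)\le N(T)\le\|T\|$.*

*Proof.* If $C$ is a cluster, then $\{u:ur\in C\}$ is empty or a cluster, which gives the first inequality. If $(l,y)$ is a context for $C$ with $y\in S$, then $0\notin Cy$, so $\sum_{u\in C}|\hat T(u)|^2\le\|T\delta_y\|^2$. This gives the second. ∎

We now combine (5.3) and (6.1).

**7.4. Lemma.** *Let $f$ and $g$ be finitely supported functions on $S'$ such that $f(u)\overline{g(u)}\ge0$ for all $u$. For every cluster $C$,*
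$$
\sup_{x\in S}N(f\delta_xg)\ \ge\ \sum_{u\in C}f(u)\overline{g(u)}.
$$

*Proof.* Let $F$ be the union of $C$ and the supports of $f$ and $g$, and let $D$ be given by (5.2). Put $\alpha=f|_D$ and $\beta=g|_D$. Given $\varepsilon>0$, take $n$ from (6.1), and then take $\Gamma$ and the $\gamma_i$ from (5.3). Let $b$ be the $(i,j)$-bridge provided by (6.1), and let $x$ correspond to $b$ as in (5.3).

By (5.3.ii), the rule $uxv\mapsto\gamma_i(u)b\gamma_j(v)$ is a well defined bijection from $DxD$ onto $\gamma_i(D)b\gamma_j(D)$, under which the coefficients of $f\delta_xg$ match those of $A_ibB_j$. Since $DxD$ is a cluster,
$$
N(f\delta_xg)^2\ \ge\ \|A_ibB_j\|_2^2\ \ge\ \Big(\sum_{u\in D}f(u)\overline{g(u)}\Big)^2-\varepsilon.
$$
As $C\subseteq D$ and the terms are nonnegative, the result follows. ∎

**7.5. Theorem.** *Let $S$ be a semiprime, $0$-cancellative semigroup. For every $T\in\mathcal L(S)$,*
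$$
\sup_{x\in S}N(T\lambda_xT)\ \ge\ N(T)^2.
$$

*Proof.* Let $C$ be a cluster with a context $(l,r)$, where $r\in S$. Put $R=T\lambda_r$ and $f=\hat R$. Then $f=T\delta_r\in\ell^2(S')$, the set $Cr$ is a cluster, and $f(ur)=\hat T(u)$ for $u\in C$.

Given $\varepsilon>0$, let $g$ be the truncation of $f$ to a finite set containing $Cr$, so large that $\|R\|\,\|f-g\|_2\le\varepsilon$. Then let $h$ be the truncation of $f$ to a larger finite set, such that $\|f-h\|_2\|g\|_1\le\varepsilon$.

Right multiplication by a point mass is a contraction on $\ell^2(S')$, by cancellation. So, for every $x\in S$,
$$
\|f\delta_xf-h\delta_xg\|_2\le\|R\lambda_x(f-g)\|_2+\|(f-h)\delta_xg\|_2\le2\varepsilon.
$$
By (7.3),
$$
N(T\lambda_{rx}T)\ge N(R\lambda_xR)=N(f\delta_xf)\ge N(h\delta_xg)-2\varepsilon.
$$
Applying (7.4) to $h$, $g$ and $Cr$, we get
$$
\sup_{x\in S}N(T\lambda_xT)\ \ge\ \sum_{u\in C}|\hat T(u)|^2-2\varepsilon.
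$$
Since $C$ and $\varepsilon$ are arbitrary, the proof is complete. ∎

## 8. The radical

The link between (7.5) and the radical is the following general fact.

**8.1. Lemma.** *Let $\nu$ be a continuous seminorm on a Banach algebra $A$. Suppose that, for some $c>0$,*
$$
\sup_{\|x\|\le1}\nu(axa)\ge c\,\nu(a)^2,\qquad a\in A.
$$
*Then $\nu$ vanishes on $\operatorname{rad}A$.*

*Proof.* Otherwise there is $a\in\operatorname{rad}A$ with $\nu(a)=1$. For every $b\in A$, the element $1-ba$ is invertible in the unitization of $A$, so
$$
q(b)=a(1-ba)^{-1}
$$
defines a continuous map from $A$ to $A$. For $b,x\in A$, the function $z\mapsto q(b+zx)$ is entire, with derivative $q(b)xq(b)$ at the origin. Cauchy's formula gives, for every $\rho>0$,
$$
\max_{|z|=\rho}\nu\big(q(b+zx)\big)\ \ge\ \rho\,\nu\big(q(b)xq(b)\big).\tag{8.1.1}
$$

Starting from $b_0=0$, we construct $b_n$ with $\nu(q(b_n))\ge2^n$. Given $b_n$, choose $x$ with $\|x\|\le1$ and
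$$
\nu\big(q(b_n)xq(b_n)\big)\ge\tfrac c2\,4^n.
$$
By (8.1.1), there is $z$ with $|z|=2^{2-n}/c$ such that $b_{n+1}=b_n+zx$ satisfies $\nu(q(b_{n+1}))\ge2^{n+1}$.

The sequence $(b_n)$ converges, whereas $\nu(q(b_n))$ is unbounded. This contradicts the continuity of $\nu\circ q$. ∎

**8.2. Proposition.** *Let $S$ be semiprime and $0$-cancellative, let $A$ be a Banach algebra, and let $\pi:A\to\mathcal L(S)$ be a continuous homomorphism. If some bounded subset of $A$ is mapped onto $\{\lambda_s:s\in S\}$, then $\operatorname{rad}A\subseteq\ker\pi$.*

*Proof.* By (7.3) and (7.5), the seminorm $\nu=N\circ\pi$ satisfies the hypotheses of (8.1). Moreover $N(T)=0$ implies $\hat T=0$, and hence $T=0$. ∎

Our main result follows.

**8.3. Theorem.** *For every $0$-cancellative semigroup $S$,*
$$
\operatorname{rad}\ell^1_0(S)=\{f\in\ell^1_0(S):\ f\text{ vanishes outside }P(S)\}.
$$
*In particular, $\ell^1_0(S)$ is semisimple if and only if $S$ is semiprime.*

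*Proof.* Write $A=\ell^1_0(S)$. The semigroup $S/P(S)$ is semiprime and $0$-cancellative, so $\ell^1_0(S/P(S))$ is semisimple by (8.2). Restriction of functions is a homomorphism from $A$ onto this algebra, and it therefore annihilates $\operatorname{rad}A$. This proves one inclusion.

For the other, consider the ideal $I=\{s\in S:\delta_s\in\operatorname{rad}A\}$. If $sSs\subseteq I$, then $\delta_sA\delta_s\subseteq\operatorname{rad}A$, because the radical is closed. Since $A/\operatorname{rad}A$ has no nonzero nilpotent ideals, $s\in I$. Thus $I$ is semiprime and contains $P(S)$. The closed span of the $\delta_s$, for $s\in P(S)$, consequently lies in $\operatorname{rad}A$. ∎

**8.4. Corollary.** *The Banach algebra $\ell^1(S)$ is semisimple for every cancellative semigroup $S$.*

*Proof.* Adjoin a zero and apply (8.3). ∎

**8.5. Corollary.** *Let $S$ be $0$-cancellative, with $sS\ne\{0\}$ for all $s\in S'$. Let $A$ be a norm closed subalgebra of $\mathcal L(S)$ containing every $\lambda_s$, for instance the norm closed or the weakly closed algebra they generate. Then $A$ is semisimple if and only if $S$ is semiprime.*

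*Proof.* If $S$ is semiprime, apply (8.2) to the inclusion. Otherwise $sSs=\{0\}$ for some $s\in S'$. Then $\lambda_s\ne0$ and $\lambda_sA\lambda_s=\{0\}$, so $\lambda_s$ generates a nonzero nilpotent ideal. ∎

## 9. Examples

Let $\mathcal C$ be a small category in which every arrow is both monic and epic. Its arrows, together with a zero standing for all undefined products, form a $0$-cancellative semigroup $S(\mathcal C)$. Let us say that an arrow $s:c\to d$ *returns* if there is an arrow from $d$ to $c$.

**9.1. Proposition.** *The radical of $\ell^1_0(S(\mathcal C))$ is the closed span of the arrows which do not return. The operator algebras in (8.5) are semisimple if and only if every arrow returns.*

*Proof.* Let $I$ consist of zero and the arrows which do not return. The factors of a returning arrow return, so $I$ is an ideal. If $s\in I$, then $sS(\mathcal C)s=\{0\}$, so $I$ lies in the prime radical. If $s:c\to d$ and $x:d\to c$, then $sxs$ returns, so $I$ is semiprime. Hence $I$ is the prime radical, and (8.3) and (8.5) apply. ∎

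For the path categories of graphs and higher rank graphs, the second assertion is the criterion of Kribs and Power [14], [15]. Here no degree functor or factorization property is required.

The infinite sum implicit in the proof of (8.1) cannot be avoided. Take letters $a_1,a_2,\dots$, and put $z_1=a_1$ and $z_{n+1}=z_na_{n+1}z_n$. Let $S$ consist of zero and all nonempty factors of these words, with concatenation as the product when the result is again a factor, and zero otherwise. This semigroup is $0$-cancellative. It is semiprime, because every factor of $z_n$ occurs on both sides of $a_{n+1}$ in $z_{n+1}$. On the other hand, a factor involving only $a_1,\dots,a_n$ has length less than $2^n$. Thus $\ell^1_0(S)$ is semisimple although all of its finitely supported elements are nilpotent. The existence of such algebras is due to Dixon [9].

Cancellation on one side is not enough for (8.4). The semigroup $\{p,q\}$ with product $xy=y$ is left cancellative, and $\delta_p-\delta_q$ spans an ideal of square zero.

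## 10. Separative semigroups

A semigroup $S$ is a *semilattice of cancellative semigroups* if there is a homomorphism $d$ from $S$ onto a semilattice $Y$ whose fibres $S_e=d^{-1}(e)$ are cancellative. These are the *separative* semigroups, see [4]. The theorem of Hewitt and Zuckerman [13] says that, for commutative $S$, the algebra $\ell^1(S)$ is semisimple exactly when $S$ is separative.

We now remove commutativity from the sufficiency part. The reduction to (8.4) is modelled on the treatment of inverse semigroups in [18], and uses the result of [13] only for $Y$.

**10.1. Theorem.** *If $S$ is a semilattice of cancellative semigroups, then $\ell^1(S)$ is semisimple.*

*Proof.* For $e\in Y$, let $S_{\ge e}=\{u:d(u)\ge e\}$. For $u,u'\in S_{\ge e}$, write $u\sim_eu'$ if $uy=u'y$ for some $y\in S_e$. In that case, right cancellation in $S_e$ gives $yu=yu'$, and left cancellation then gives $uy'=u'y'$ for *every* $y'\in S_e$. So $\sim_e$ is an equivalence relation. Multiplying on the right, we also see that $u\sim_eu'$ implies $u\sim_{e'}u'$ for all $e'\le e$.

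Let $f\in\operatorname{rad}\ell^1(S)$. Restriction is a homomorphism onto $\ell^1(S_{\ge e})$, so the restriction $f_e$ of $f$ lies in the radical of that algebra. The ideal $\ell^1(S_e)$ is semisimple by (8.4), and therefore $f_e\delta_y=0$ for $y\in S_e$. In other words, $f$ sums to zero over every $\sim_e$-class.

Let $\xi$ be a filter in $Y$, that is, a nonempty upward closed subsemilattice. On $d^{-1}(\xi)$, write $u\sim_\xi u'$ if $u\sim_eu'$ for some $e\in\xi$. This is an equivalence relation, each of whose classes is a directed union of $\sim_e$-classes. Since $f$ is summable, it sums to zero over each $\sim_\xi$-class.

Now fix $s\in S$, put $e=d(s)$, and let $K$ be the $\sim_e$-class of $s$. For any filter $\xi$, the set $\eta=\{e'\in\xi:e'\ge e\}$ is empty or a filter. Accordingly, $K\cap d^{-1}(\xi)$ is empty or a union of $\sim_\eta$-classes. The function
$$
h=\sum_{u\in K}f(u)\,\delta_{d(u)}\in\ell^1(Y)
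$$
thus sums to zero over every filter. Every character of $\ell^1(Y)$ is given by summation over a filter, and $\ell^1(Y)$ is semisimple by [13], so $h=0$. Since $K\cap S_e=\{s\}$, we conclude that $f(s)=h(e)=0$. ∎

Our methods leave the following open.

**10.2. Questions.**

(i) Let $S$ be only $0$-left cancellative. If $\ell^1_0(S)$ has no nonzero nilpotent ideals, must it be semisimple?

(ii) Is the weighted algebra $\ell^1(S,\omega)$ semisimple whenever $S$ is cancellative and $\omega\ge1$ is submultiplicative? Proposition (8.2) does not apply to unbounded weights.

## List of symbols

| Symbol | Meaning | Section |
|---|---|---|
| $S'$, $\tilde S$ | Nonzero elements; $S$ with a unit adjoined | 2 |
| $P(S)$ | Prime radical | 2 |
| $r*\sigma$, $[r,\sigma]$ | Translate of a string; the associated germ | 3 |
| $\Gamma_\sigma$ | Group of germs at $\sigma$ | 3 |
| $\preceq$, $\parallel$ | The preorder (4.2); parallelism | 4 |
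| $\ell^1_0(S)$, $\mathcal L(S)$ | Contracted algebra; algebra of convolution operators | 7 |
| $N$ | Cluster norm | 7 |
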